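\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\DK}{\mathbb D_{(k)}}
\newcommand{\K}{\mathcal K}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\wpx}{\widetilde{w}(p,x)}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{General Fractional Evolution Equations, Partial Fractions, and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Running head:\quad ``General Fractional Evolution Equations''

\begin{abstract}
We give an elementary proof of Kochubei's theorems on evolution equations with a general fractional derivative $\DK$. These assert that the relaxation equation $\DK u=-\lambda u$ has a completely monotone solution, and that the Cauchy problem for $\DK w=\Delta w$ with bounded H\"older data is solved by convolution with a probability density. The first fact comes from a partial fraction expansion. The second is deduced from it by a maximum principle for finite sums of exponentials. Bernstein functions, L\'evy processes, Tauberian theorems, Bessel functions, and singular integrals are not used. The method also shows that the solution is classical, with no further assumption on $k$.
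\end{abstract}

\section{INTRODUCTION}

The general fractional derivative with a nonnegative locally integrable kernel $k$ is the operator
\begin{equation}\label{D}
(\DK u)(t)=\frac{d}{dt}(k*u)(t)-k(t)u(0),\qquad (k*u)(t)=\int\limits_0^tk(t-\tau )u(\tau )\,d\tau .
\end{equation}
The Caputo-Dzhrbashyan derivative corresponds to $k(t)=t^{-\alpha}/\Gamma (1-\alpha )$, $0<\alpha <1$, and mixtures of these kernels give the derivatives of distributed order. The main result of Kochubei \cite{K} is that a condition on the Laplace transform $\K$ of $k$, recalled as $(*)$ in Section 3, guarantees the following two properties.

(A) For each $\lambda >0$, the problem
\begin{equation}\label{A}
(\DK u)(t)=-\lambda u(t),\quad t>0;\qquad u(0)=1,
\end{equation}
is uniquely solvable, and its solution $u_\lambda$ is completely monotone: $(-1)^ju_\lambda^{(j)}(t)\ge 0$ for $t>0$, $j\ge 0$.

(B) For each bounded globally H\"older continuous function $w_0$, the problem
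\begin{equation}\label{B}
(\DK w)(t,x)=\Delta w(t,x),\quad t>0,\ x\in \Rn ;\qquad w(0,x)=w_0(x),
\end{equation}
has exactly one bounded solution, in the sense explained in Section 5. This solution is the convolution of $w_0$ with a probability density $Z(t,\cdot )$ which is smooth outside the origin.

In \cite{K}, (A) is derived from the composition rules for complete Bernstein functions, which rest on the Nevanlinna-Pick representation \cite{SSV}, and from the Karamata-Feller Tauberian theorem. The proof of (B) uses, in addition, Bernstein's theorem, estimates of McDonald functions, differentiation of a singular volume potential and, for the uniqueness, Shnol's theorem.

The kernel $Z$ is a mixture of Gaussian kernels, and the central question is why the mixing measure is positive. Two answers are in common use; see \cite{KL} for a recent account. The analytic one applies Bernstein's theorem on completely monotone functions \cite{P,K,Ba,BBB}. The probabilistic one takes the distribution of an inverse subordinator \cite{MS,MNV,T,C}. Among the later results, the closest to (B) is that of Chen \cite{C}. It covers wider classes of kernels and spatial operators, for initial data from the domain of the generator, and starts from the existence and path properties of subordinators.

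Here we prove (A) and (B) in full (Theorems 2--4 of \cite{K}) without either theory. If $\K$ is rational, the positivity needed for (A) is that of finitely many residues, and Helly's theorem gives the general case. This takes about as much space as the proof in \cite{K}, but does not presuppose the calculus of complete Bernstein functions. For (B), we observe that finite sums $U(t,s)=\sum c_\lambda u_\lambda (t)e^{-\lambda s}$ satisfy the equation $\DK U=\partial_sU$. A look at a maximum point of $U$ shows that the substitution $e^{-\lambda s}\mapsto u_\lambda (t)$ is a positive functional, and this functional is the mixing measure. The rest is differentiation under the integral sign and one integration by parts. We also obtain two points not written out in \cite{K}: $Z(t,\cdot )$ has mass one for every $t>0$, rather than almost every, and $w$ is continuous at positive times.

Most of the ingredients are known. Complete monotonicity for Volterra equations goes back to Reuter \cite{R}, and their solution by exponential sums to Whittaker \cite{W}. Interlacing of zeros and poles is a classical device, familiar from the work of Stieltjes and from viscoelasticity \cite{G}. Lemma 1 is a version of the extremum principle of Luchko and Yamamoto \cite{LY}. The equation adjoint in $s$ to $\DK U=\partial_sU$ is known to govern inverse subordinators \cite{T}, and measures are recovered from the dependence of $u_\lambda (t)$ on $\lambda$, by Bernstein's theorem, in \cite{BBB}. The formulas (\ref{Lu}) and (\ref{Z}) are those of \cite{K}, and the estimates (\ref{h}) are standard in semigroup theory \cite{L}. What we have not found elsewhere is the construction of the mixing measure from the maximum principle, which imitates the usual construction of harmonic measure.

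Section 2 lists the textbook facts we rely on. Section 3 contains the assumptions and the extremum principle. In Section 4 we prove (A) and construct the mixing measure, and in Section 5 we prove (B). The fractional integral of \cite[Theorem 1]{K} is not needed, and we do not discuss it.

\section{Stieltjes Functions and Positive Measures}

A {\it Stieltjes function} is a function of the form
\begin{equation}\label{S}
p\mapsto \frac ap+b+\int\limits_{(0,\infty )}\frac{\sigma (dr)}{p+r},\qquad p>0,
\end{equation}
with $a,b\ge 0$ and a positive measure $\sigma$ for which the integral converges. We need nothing about this class beyond its definition.

We write $\widetilde f(p)=\int_0^\infty e^{-pt}f(t)\,dt$, and denote by $C[0,\infty ]$ the space of real continuous functions on the compact interval $[0,\infty ]$, with the maximum norm. It contains the functions $e_0\equiv 1$ and $e_\lambda (s)=e^{-\lambda s}$, $\lambda >0$. The letter $C$ also stands for positive constants, not necessarily equal.

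Apart from basic integration theory, the following four facts are taken for granted; see, for example, \cite{F}.

\begin{description}
\item[Uniqueness of the Laplace transform.] Two functions whose Laplace transforms converge absolutely and agree for all $p>0$ are equal almost everywhere.

\item[Helly's theorem.] Any sequence of positive measures of mass at most 1 on $[0,\infty )$ has a subsequence converging to a measure of the same kind, when tested on continuous functions vanishing at infinity.

\item[Weierstrass' theorem.] Polynomials in $e^{-s}$ are dense in $C[0,\infty ]$.

\item[Riesz' theorem.] A linear functional $L$ on $C[0,\infty ]$ with $\min f\le Lf\le \max f$ for all $f$ is the integral against a probability measure. A finite Borel measure on $[0,\infty ]$ is determined by the integrals of continuous functions.
\end{description}

\section{Fractional Derivative at a Maximum Point}

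The hypothesis of \cite{K} is as follows. It is in force everywhere below, apart from Theorem 3.

\begin{description}
\item[(*)] The transform $\K (p)=\widetilde k(p)$ is finite for $p>0$ and is a Stieltjes function. Moreover, $\K (p)\to \infty$ and $p\K (p)\to 0$ as $p\to 0$, while $\K (p)\to 0$ and $p\K (p)\to \infty$ as $p\to \infty$.
\end{description}

In the representation (\ref{S}) of $\K$ we have $a\le p\K (p)$ and $b\le \K (p)$, so that $a=b=0$ and $\sigma \ne 0$. Hence
\begin{equation}\label{k}
\K (p)=\int\limits_{(0,\infty )}\frac{\sigma (dr)}{p+r},\qquad k(t)=\int\limits_{(0,\infty )}e^{-rt}\sigma (dr).
\end{equation}
The second equality follows from the first for almost all $t$, by the uniqueness of the Laplace transform, and as in \cite{K} we use this representative of $k$. Thus $k$ is continuous, positive, and decreasing on $(0,\infty )$. In particular, $\DK u=\frac d{dt}\,k*(u-u(0))$.

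\medskip
\begin{lem}
Let $v$ be real and continuous on $[0,\infty )$, and let $v$ and $k*v$ be differentiable at a point $t>0$. If $v(t)=\max\limits_{[0,t]}v$, then
$$
(\DK v)(t)\ge k(t)[v(t)-v(0)].
$$
\end{lem}

{\it Proof}. Put $y(\tau )=v(t)-v(\tau )$. Then $0\le y(\tau )\le C(t-\tau )$ on $[0,t]$. Since $k$ decreases,
$$
(k*y)(t)-(k*y)(t-\delta )\le \int\limits_{t-\delta}^tk(t-\tau )y(\tau )\,d\tau \le C\delta \int\limits_0^\delta k(\tau )\,d\tau =o(\delta ),\quad \delta \to +0.
$$
Therefore $0\ge (k*y)'(t)=k(t)[v(t)-v(0)]-(\DK v)(t)$. $\qquad \blacksquare$

\section{Relaxation Equation and Subordination}

We begin with the property (A). The equation in (\ref{A}) is required to hold at every $t>0$; no growth restriction is imposed.

\medskip
\begin{teo}
If $(*)$ holds, then (\ref{A}) has exactly one solution $u_\lambda$ continuous on $[0,\infty )$. On $(0,\infty )$, this solution is of class $C^\infty$ and completely monotone.
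\end{teo}

{\it Proof}. We look for a probability measure $\rho$ on $[0,\infty )$ such that
\begin{equation}\label{rho}
\frac{\K (p)}{\lambda +p\K (p)}=\int \frac{\rho (dq)}{p+q},\qquad p>0.
\end{equation}
By (\ref{k}) and dominated convergence, $\K$ is the pointwise limit of the functions
$$
\K_N(p)=\int\limits_{(0,N]}\frac{\sigma (dr)}{p+\lceil Nr\rceil /N}.
$$
For a fixed large $N$, this is a finite sum $\sum_{j=1}^mc_j/(p+r_j)$ with $c_j>0$ and $0<r_1<\dots <r_m$. Let $F(p)=\lambda +p\K_N(p)$. Then $F(0)>0$, and at each pole $-r_j$ the function $F$ tends to $-\infty$ from the right and to $+\infty$ from the left. Hence, with $r_0=0$, it has a zero $-q_j$ in each of the $m$ intervals $(-r_j,-r_{j-1})$. Since $\K_N/F$ is a ratio of polynomials of degrees $m-1$ and $m$, and $F'(p)=\sum c_jr_j(p+r_j)^{-2}>0$, we obtain
$$
\frac{\K_N(p)}{\lambda +p\K_N(p)}=\sum\limits_{j=1}^m\frac{d_j}{p+q_j},\qquad d_j=\frac{\K_N(-q_j)}{F'(-q_j)}=\frac{\lambda}{q_jF'(-q_j)}>0.
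$$
Multiplying by $p$ and letting $p\to \infty$ gives $\sum d_j\le 1$. Helly's theorem, applied to the measures $\sum d_j\delta_{q_j}$ as $N\to \infty$, now yields a measure $\rho$ satisfying (\ref{rho}). Its mass is $\lim_{p\to \infty}p\K (p)/(\lambda +p\K (p))=1$.

The function $u_\lambda (t)=\int e^{-qt}\rho (dq)$ is continuous on $[0,\infty )$, smooth and completely monotone on $(0,\infty )$, and $u_\lambda (0)=1$. By (\ref{rho}),
\begin{equation}\label{Lu}
\widetilde{u_\lambda}(p)=\frac{\K (p)}{\lambda +p\K (p)}.
\end{equation}
Hence the continuous functions $k*(u_\lambda -1)$ and $-\lambda (1*u_\lambda )$ have the same Laplace transform. They therefore coincide, and differentiation gives (\ref{A}).

Let $v$ be the difference of two continuous solutions, which we may take to be real, and let $V=1*v\in C^1$. Integrating $(k*v)'=-\lambda v$, we get $\DK V=k*v=-\lambda V$. If the maximum of $V$ over some interval $[0,\tau ]$ were positive, Lemma 1 would give $-\lambda V(t)\ge k(t)V(t)>0$ at a maximum point $t$, which is absurd. The same applies to $-V$. Thus $V=0$ and $v=0$. $\qquad \blacksquare$

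\medskip
Set $u_0\equiv 1$, so that (\ref{A}) and (\ref{Lu}) hold for $\lambda =0$ as well. The next statement is the link between (A) and (B).

\medskip
\begin{prop}
There are probability measures $\nu_t$, $t\ge 0$, on $[0,\infty ]$, such that the operator $(Tf)(t)=\int f\,d\nu_t$ takes $e_\lambda$ to $u_\lambda$ for every $\lambda \ge 0$. They have the following properties.
\begin{description}
\item[(i)] If $f\in C[0,\infty ]$, then $Tf$ is continuous on $[0,\infty )$, and $(Tf)(0)=f(0)$.

\item[(ii)] If $f$ is a bounded or nonnegative Borel function, then
\begin{equation}\label{LT}
\widetilde{Tf}(p)=\K (p)\int\limits_0^\infty e^{-sp\K (p)}f(s)\,ds,\qquad p>0.
\end{equation}

\item[(iii)] For every $t>0$, the measure $\nu_t$ is concentrated on $(0,\infty )$.
\end{description}
\end{prop}

{\it Proof}. Given a finite real linear combination $f=\sum c_\lambda e_\lambda$, put
$$
U(t,s)=\sum c_\lambda u_\lambda (t)e_\lambda (s).
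$$
Then $U(0,s)=f(s)$, $U(t,\infty )=f(\infty )$, and by (\ref{A}), $\DK U=\partial_sU$ for $t>0$, $0\le s<\infty$. Suppose that the maximum of $U$ over a compact rectangle $[0,\tau ]\times [0,\infty ]$ exceeds $\max f$. It is then attained at a point $(t,s)$ with $t>0$, $s<\infty$. The right derivative in $s$ is nonpositive there, and Lemma 1 leads to the contradiction
$$
0\ge \partial_sU(t,s)=(\DK U)(t,s)\ge k(t)[U(t,s)-f(s)]>0.
$$
Thus $U\le \max f$. Taking $s=0$, and doing the same for $-f$, we find that
\begin{equation}\label{max}
\min f\le \sum c_\lambda u_\lambda (t)\le \max f,\qquad t\ge 0.
\end{equation}
By the theorems of Weierstrass and Riesz, the functional $f\mapsto \sum c_\lambda u_\lambda (t)$ extends to $C[0,\infty ]$ and is given by a probability measure $\nu_t$.

(i) This is true for linear combinations of the $e_\lambda$, and is preserved under uniform limits.

(ii) By (i) and the monotone class theorem, $t\mapsto \nu_t(B)$ is measurable for every Borel set $B$. So each side of (\ref{LT}) is the integral of $f$ against a finite measure on $[0,\infty ]$. For $f=e_\lambda$ the two sides agree by (\ref{Lu}), hence the measures are equal.

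(iii) The functions $\nu_t(\{ 0\} )=\lim\limits_{\lambda \to \infty}u_\lambda (t)$ and $\nu_t(\{ \infty \} )=1-\lim\limits_{\lambda \to +0}u_\lambda (t)$ are monotone in $t$. By (ii) they vanish almost everywhere, and therefore for all $t>0$. $\qquad \blacksquare$

\medskip
{\it Remark}. Comparison of (\ref{Lu}) with the formulas of \cite{MNV} identifies $\nu_t$ with the distribution of the inverse $E(t)$ of a subordinator with the Laplace exponent $p\K (p)$. As explained in \cite{K}, $u_\lambda$ is then the tail of the waiting time distribution for a Poisson process of intensity $\lambda$ run with the clock $E(t)$. This interpretation plays no part in our proofs.

\section{The Heat Equation with the Operator $\DK$}

We use the notion of a solution introduced in \cite{K}. An {\it LT-solution} of (\ref{B}) is a bounded function $w$ with $w(0,x)=w_0(x)$ and the following two properties. First, $\sup_x|w(t,x)-w(t_0,x)|\to 0$ as $t\to t_0$, for every $t_0\ge 0$. Second, for every $p>0$, the Laplace transform $\widetilde w(p,\cdot )$ belongs to $C^2(\Rn )$, and
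\begin{equation}\label{eq}
\Delta \wpx =p\K (p)\wpx -\K (p)w_0(x).
\end{equation}

\medskip
\begin{teo}
If $(*)$ holds, there is a function $Z(t,x)\ge 0$, $t>0$, $x\in \Rn \setminus \{ 0\}$, of class $C^\infty$ in $x$, bounded and continuous (hence locally integrable) in $t$ for each $x\ne 0$, and such that $\int_{\Rn}Z(t,x)\,dx=1$ for every $t>0$. Whenever $w_0$ is bounded and globally H\"older continuous with an exponent $\gamma \in (0,1]$, the formula
\begin{equation}\label{w}
w(t,x)=\int\limits_{\Rn}Z(t,x-\xi )w_0(\xi )\,d\xi ,\quad t>0;\qquad w(0,x)=w_0(x),
\end{equation}
defines an LT-solution of (\ref{B}).
\end{teo}

{\it Proof}. Let $H(s,x)=(4\pi s)^{-n/2}e^{-|x|^2/(4s)}$. By scaling, for any multi-index $l$,
\begin{equation}\label{H}
|\partial_x^lH(s,x)|\le C_l|x|^{-n-|l|},\qquad \int\limits_{\Rn}|\partial_x^lH(s,x)|\,|x|^\gamma dx\le C_ls^{(\gamma -|l|)/2}.
\end{equation}
For $x\ne 0$, the function $H(\cdot ,x)$, extended by zero to both endpoints, belongs to $C[0,\infty ]$. Define
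\begin{equation}\label{Z}
Z(t,x)=\int H(s,x)\,\nu_t(ds).
\end{equation}
The first estimate in (\ref{H}) shows that $Z$ is smooth in $x\ne 0$ and bounded in $t$. It is continuous in $t$ by Proposition 1(i), and its integral over $\Rn$ is 1 by Proposition 1(iii). In particular, $|w|\le \sup |w_0|$.

By Fubini's theorem, $w(t,x)=\int h(s,x)\,\nu_t(ds)$ for $t>0$, where
$$
h(s,x)=\int\limits_{\Rn}H(s,x-\xi )w_0(\xi )\,d\xi
$$
is bounded and smooth, and $\partial_sh=\Delta h$. The kernel $H$ has integral 1, and its derivatives in $x$ have integral 0. We may therefore subtract $w_0(x)$ from $w_0(\xi )$ in the integrals for $h-w_0$ and $\partial_x^lh$, and the second estimate in (\ref{H}) gives
\begin{equation}\label{h}
|h(s,x)-w_0(x)|\le C\min (1,s^{\gamma /2}),\qquad |\partial_x^lh(s,x)|\le Cs^{(\gamma -|l|)/2},\quad |l|=1,2.
\end{equation}

Let us check the continuity in $t$. By (\ref{h}) and Proposition 1(i),
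$$
\sup\limits_x|w(t,x)-w_0(x)|\le C\int \min (1,s^{\gamma /2})\,\nu_t(ds)\to 0,\qquad t\to 0.
$$
If $t\to t_0>0$, then, because $Z(t,\cdot )$ and $Z(t_0,\cdot )$ have equal integrals,
$$
\sup\limits_x|w(t,x)-w(t_0,x)|\le 2\sup |w_0|\int\limits_{\Rn}[Z(t_0,\xi )-Z(t,\xi )]^+d\xi \to 0.
$$
Indeed, the integrand tends to zero for $\xi \ne 0$ and is dominated by $Z(t_0,\xi )$ (this is Scheff\'e's argument).

Finally, fix $p>0$ and put $\mu =p\K (p)>0$. By (\ref{LT}),
$$
\wpx =\K (p)\int\limits_0^\infty e^{-\mu s}h(s,x)\,ds.
$$
Since $\gamma >0$, the bounds (\ref{h}) are integrable against $e^{-\mu s}ds$. Hence $\widetilde w(p,\cdot )\in C^2(\Rn )$, and its derivatives may be taken under the integral sign. Integrating by parts, we get
\begin{equation}\label{last}
\Delta \wpx =\K (p)\int\limits_0^\infty e^{-\mu s}\partial_sh(s,x)\,ds=\mu \wpx -\K (p)w_0(x),
\end{equation}
which is (\ref{eq}). $\qquad \blacksquare$

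\medskip
In \cite{K}, classical solvability is left to stronger assumptions on $\K$. The following supplement, which is not needed for (B), shows that $(*)$ suffices. For regularity results of this type in an abstract setting see \cite{P}.

\medskip
\begin{cor}
The function (\ref{w}) is of class $C^2$ in $x$ for every $t>0$, and $\DK w=\Delta w$ at every point of $(0,\infty )\times \Rn$.
\end{cor}

{\it Proof}. Let $\beta =1-\gamma /4$. The function
$$
M(t)=\int s^{-\beta}\nu_t(ds)=\frac1{\Gamma (\beta )}\int\limits_0^\infty \lambda^{\beta -1}u_\lambda (t)\,d\lambda
$$
is nonincreasing, and its Laplace transform is finite by (\ref{LT}). So $M(t)<\infty$ for all $t>0$. The bounds (\ref{h}) do not exceed $C(1+s^{-\beta})$. Therefore $w(t,\cdot )\in C^2(\Rn )$, and $\Delta w(\cdot ,x)=Tf$ with $f=\Delta h(\cdot ,x)$.

By (\ref{h}), the functions $f_\varepsilon (s)=f(s)\min (1,s/\varepsilon )$ belong to $C[0,\infty ]$, and $|Tf-Tf_\varepsilon |\le C\varepsilon^{\gamma /4}M$. Thus $Tf$ is continuous on $(0,\infty )$. By (\ref{LT}) and (\ref{last}), its Laplace transform converges absolutely and equals $\Delta \wpx$. Now (\ref{eq}) says that $k*(w-w_0)$ and $1*\Delta w$, both continuous in $t$, have the same Laplace transform. Hence they are equal, and it remains to differentiate in $t$. $\qquad \blacksquare$

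\medskip
We turn to the uniqueness, again in the generality of \cite{K}. In the definition of an LT-solution, boundedness may be relaxed to {\it polynomial boundedness}, that is, $|w(t,x)|\le C(1+|x|)^N$ with $C$ and $N$ independent of $t$. The hypothesis $(*)$ may be relaxed to the following one.

\begin{description}
\item[(**)] The kernel $k$ is nonnegative and measurable, and $0<\K (p)<\infty$ for every $p>0$.
\end{description}

A standard barrier of Phragm\'en-Lindel\"of type takes the place of Shnol's theorem.

\medskip
\begin{teo}
Under $(**)$, the only polynomially bounded LT-solution of (\ref{B}) with $w_0=0$ is $w=0$.
\end{teo}

{\it Proof}. We may assume that $w$ is real. Fix $p>0$, and let $\mu =p\K (p)>0$. Both $\wpx$ and $\Phi (x)=\sum_{j=1}^n\cosh (\sqrt \mu \,x_j)$ satisfy the equation $\Delta v=\mu v$. For $\varepsilon >0$, the function $v=\pm \widetilde w(p,\cdot )-\varepsilon \Phi$ tends to $-\infty$ as $|x|\to \infty$. It therefore has a maximum point, at which $\mu v=\Delta v\le 0$. Thus $|\wpx |\le \varepsilon \Phi (x)$ for every $\varepsilon >0$, so that $\widetilde w=0$. Since $w$ is continuous in $t$, it follows that $w=0$. $\qquad \blacksquare$

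\begin{thebibliography}{99}

\bibitem{Ba}
E. Bazhlekova, Estimates for a general fractional relaxation equation and application to an inverse source problem, arXiv:1802.05464.

\bibitem{BBB}
C. Bender, M. Bormann, and Ya. A. Butko, Subordination principle and Feynman-Kac formulae for generalized time-fractional evolution equations, arXiv:2202.01655.

\bibitem{C}
Z.-Q. Chen, Time fractional equations and probabilistic representation, {\it Chaos, Solitons and Fractals} {\bf 102} (2017), 168--174.

\bibitem{F}
W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. 2, 2nd ed., Wiley, New York, 1971.

\bibitem{G}
B. Gross, {\it Mathematical Structure of the Theories of Viscoelasticity}, Hermann, Paris, 1953.

\bibitem{KL}
C. Khor and C.-G. Li, New Bernstein functions and subordination representations for time-nonlocal evolution equations, arXiv:2610.25278.

\bibitem{K}
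A. N. Kochubei, General fractional calculus, evolution equations, and renewal processes, {\it Integral Equations Operator Theory} {\bf 71} (2011), 583--600; arXiv:1105.1239.

\bibitem{LY}
Yu. Luchko and M. Yamamoto, General time-fractional diffusion equation: some uniqueness and existence results for the initial-boundary-value problems, {\it Fract. Calc. Appl. Anal.} {\bf 19} (2016), 676--695.

\bibitem{L}
A. Lunardi, {\it Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

\bibitem{MNV}
M. M. Meerschaert, E. Nane, and P. Vellaisamy, The fractional Poisson process and the inverse stable subordinator, {\it Electron. J. Probab.} {\bf 16} (2011), 1600--1620.

\bibitem{MS}
M. M. Meerschaert and H.-P. Scheffler, Triangular array limits for continuous time random walks, {\it Stochastic Process. Appl.} {\bf 118} (2008), 1606--1633.

\bibitem{P}
J. Pr\"uss, {\it Evolutionary Integral Equations and Applications}, Birkh\"auser, Basel, 1993.

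\bibitem{R}
G. E. H. Reuter, \"Uber eine Volterrasche Integralgleichung mit totalmonotonem Kern, {\it Arch. Math.} {\bf 7} (1956), 59--66.

\bibitem{SSV}
R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, {\it Bernstein Functions. Theory and Applications}, de Gruyter, Berlin, 2010.

\bibitem{T}
B. Toaldo, Convolution-type derivatives, hitting-times of subordinators and time-changed $C_0$-semigroups, {\it Potential Anal.} {\bf 42} (2015), 115--140.

\bibitem{W}
E. T. Whittaker, On the numerical solution of integral-equations, {\it Proc. Roy. Soc. London Ser. A} {\bf 94} (1918), 367--383.

\end{thebibliography}

\end{document}
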